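\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\Qsym}{{\mathrm{QSym}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Matroids span the quasisymmetric functions]
{A short proof that matroids span the quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Jia and Reiner attached a quasisymmetric function $F(M)$ to every matroid $M$.
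We give short, self-contained proofs of their theorems that $F$
\begin{enumerate}
\item[$\bullet$] is a morphism of Hopf algebras,
\item[$\bullet$] is surjective in degree $n$ once $n!$ is inverted, with
$2^{n-1}$ explicit matroids mapping to a basis, and
\item[$\bullet$] obeys inclusion-exclusion when a base polytope is subdivided.
\end{enumerate}
The main simplification is in the second item. Earlier proofs pass through
$P$-partitions and auxiliary bases of quasisymmetric functions. Here, counting orderings
of the ground set factors the matrix of monomial coefficients directly into two triangular
matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{The generating function and the main theorem}
\label{definition-section}

Let $M$ be a matroid on a finite set $E$; our terminology is that of \cite{Oxley}.
A function $f:E\to\RR$ gives each base $B$ the weight $f(B)=\sum_{e\in B}f(e)$, and
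$f$ is called {\it $M$-generic} when just one base has the least weight.
Billera, Jia and Reiner \cite{BJR} introduced the power series
$$
F(M):=\sum_{\substack{f:E\to\{1,2,\ldots\}\\ f\ M\text{-generic}}}\ \prod_{e\in E}x_{f(e)}.
$$

It links two graded Hopf algebras over $\ZZ$. The first, $\Mat$, has the isomorphism classes
$[M]$ as a basis. Its product is direct sum, and its coproduct is
$\Delta[M]=\sum_{A\subseteq E}[M|_A]\otimes[M/A]$.
The second, $\Qsym$, has as a basis in degree $n$ the series
$$
M_\alpha:=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k},
$$
where $\alpha=(\alpha_1,\ldots,\alpha_k)$ runs over the compositions of $n$.
Its product is that of power series, and $\Delta M_\alpha$ is the sum of
$M_\beta\otimes M_\gamma$ over all ways of writing $\alpha$ as a concatenation $\beta\gamma$.

\begin{defn}
For $\sigma\in\{0,1\}^n$, build a matroid $M(\sigma)$ on $[n]=\{1,\ldots,n\}$ by adjoining
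$1,\ldots,n$ in turn to the empty matroid. The element $j$ is added as an isthmus if
$\sigma_j=0$, and by free extension (in general position, without raising the rank) if
$\sigma_j=1$. Write $\Sigma_n$ for the set of strings in $\{0,1\}^n$ whose first letter is $0$.
\end{defn}

These matroids go back to Crapo \cite{Crapo}. They are the $PI$-matroids of \cite{BJR},
also known as freedom, nested or Schubert matroids.

\begin{theorem}[{\cite[Theorems 3.1, 10.1, 10.2]{BJR}}]
\label{main-theorem}
\hfill
\begin{enumerate}
\item[(i)] The assignment $[M]\mapsto F(M)$ is a Hopf algebra morphism $\Mat\to\Qsym$.
\item[(ii)] If $n\geq1$ and $n!$ is invertible in a commutative ring $R$, then the
$F(M(\sigma))$ with $\sigma\in\Sigma_n$ form an $R$-basis of $\Qsym_n\otimes R$.
In particular, $F$ is surjective over every field of characteristic zero.
\end{enumerate}
\end{theorem}

Part (i) is easy, and Section~\ref{Hopf-section} recalls why. Part (ii) takes up the whole
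appendix of \cite{BJR}; its new proof is in Section~\ref{surjectivity-section}.
Section~\ref{valuation-section} gives a direct proof of the other principal result of
\cite{BJR}, the valuation property. Section~\ref{comparison-section} compares these
arguments with earlier ones and records what is borrowed. The proofs assume only
elementary facts about matroids, polytopes and Hopf algebras.

\section{Hopf morphism property}
\label{Hopf-section}

In this section we write the coefficients of $F(M)$ as products in the algebra dual to $\Mat$.
This algebra consists of the $\QQ$-valued isomorphism invariants of matroids, multiplied by
$$
(gh)(M):=\sum_{A\subseteq E}g(M|_A)\,h(M/A).
$$
The product is associative but not commutative, and iterating it gives
\begin{equation}
\label{convolution}
(g_1\cdots g_k)(M)=
\sum_{\emptyset=A_0\subseteq A_1\subseteq\cdots\subseteq A_k=E}\ \prod_{i=1}^k
g_i\bigl((M|_{A_i})/A_{i-1}\bigr).
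\end{equation}

We use the greedy algorithm in the following standard form (cf.\ \cite[\S2]{ArdilaKlivans}).

\begin{lemma}
\label{greedy}
Let $f:E\to\RR$ have values $t_1<\cdots<t_k$, and set $A_0=\emptyset$ and
$A_i=\{e:f(e)\leq t_i\}$. The bases of $M$ of least weight are the bases of
$\bigoplus_{i=1}^k(M|_{A_i})/A_{i-1}$.
\end{lemma}

\begin{proof}
Every base $B$ satisfies $|B\cap A_i|\leq\rank(A_i)$ for all $i$, and has weight
$$
f(B)=t_k\rank(E)-\sum_{i<k}(t_{i+1}-t_i)\,|B\cap A_i|.
$$
Equality holds for all $i$ exactly when $B$ is obtained by choosing a base of $M|_{A_1}$,
extending it to a base of $M|_{A_2}$, and so on. Such bases exist, so they are the ones of
least weight. The possible choices at stage $i$ are the bases of $(M|_{A_i})/A_{i-1}$.
\end{proof}

For $m\geq1$, let $\zeta_m(M)$ be $1$ if $M$ has $m$ elements and exactly one base, and $0$
otherwise. By Lemma~\ref{greedy}, $f$ is $M$-generic if and only if each minor
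$(M|_{A_i})/A_{i-1}$ has exactly one base. Grouping the functions $f$ by their chains $(A_i)$
and using \eqref{convolution}, we obtain
\begin{equation}
\label{expansion}
F(M)=\sum_\alpha c_\alpha(M)\,M_\alpha,
\qquad\text{where } c_\alpha:=\zeta_{\alpha_1}\cdots\zeta_{\alpha_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main-theorem}(i)]
By \eqref{expansion}, $F$ maps $\Mat$ to $\Qsym$. It preserves degree, unit and counit.
It is multiplicative, since a function is generic for a direct sum exactly when it is
generic on both summands. The coefficient of $M_\beta\otimes M_\gamma$ is $c_{\beta\gamma}(M)$ in
$\Delta F(M)$, and $(c_\beta c_\gamma)(M)$ in $(F\otimes F)\Delta[M]$; these agree by the
definition of $c_\alpha$. So $F$ is a morphism of bialgebras, hence of Hopf algebras.
\end{proof}

\section{Surjectivity}
\label{surjectivity-section}

\subsection{Outline}
To prove Theorem~\ref{main-theorem}(ii) we compute the determinant of the integer matrix
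$$
C_n:=\bigl(c_\alpha(M(\sigma))\bigr),
$$
whose rows are indexed by the compositions $\alpha$ of $n$ and whose columns are indexed by
$\sigma\in\Sigma_n$. It is square, because
$$
\alpha\longmapsto\tau(\alpha):=0\,1^{\alpha_1-1}\;0\,1^{\alpha_2-1}\cdots\;0\,1^{\alpha_k-1}
$$
is a bijection from the compositions of $n$ onto $\Sigma_n$.

\begin{defn}
Let $u_0$ be the indicator function of the one-element matroids, and $u_1$ that of the matroid
consisting of a single loop. For $\tau\in\{0,1\}^n$ put $u_\tau:=u_{\tau_1}\cdots u_{\tau_n}$.
\end{defn}

By \eqref{convolution}, these products have a simple meaning.
\begin{quote}
The number $u_\tau(M)$ counts the orderings $(e_1,\ldots,e_n)$ of $E$ in which $e_i$ lies in the
closure of $\{e_1,\ldots,e_{i-1}\}$ whenever $\tau_i=1$.
\end{quote}
We place the $u_\tau$ between the rows and the columns of $C_n$, in two steps.

\medskip
\noindent\emph{Step 1.} The expansion of the $c_\alpha$ in the $u_\tau$ is triangular.

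\medskip
\noindent\emph{Step 2.} The table of values of the $u_\tau$ on the $M(\sigma)$ is triangular.

\subsection{The first triangular matrix}
For distinct strings of the same length, write $\tau\prec\rho$ if $\tau$ has the letter $1$ in the
rightmost position where they differ. This is a total order, and the first two strings of
length $m$ are $1^m$ and $01^{m-1}$. Put $\alpha!:=\alpha_1!\cdots\alpha_k!$.

\begin{lemma}
\label{first-lemma}
For each composition $\alpha$ of $n$ there are rational numbers $q_{\alpha,\tau}$ such that
$$
c_\alpha=\sum_{\tau\in\{0,1\}^n}q_{\alpha,\tau}\,u_\tau,
$$
with $q_{\alpha,\tau}=0$ for $\tau\prec\tau(\alpha)$ and $q_{\alpha,\tau(\alpha)}=\pm1/\alpha!$.
\end{lemma}

\begin{proof}
The indicator function of a single isthmus is $u_0-u_1$. So $u_1^i(u_0-u_1)^j$, evaluated at $M$,
counts the orderings of $E$ made up of $i$ loops followed by an independent set of size $j$.
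There are $i!\,j!$ of them if $M$ is a direct sum of $i$ loops and $j$ isthmuses, and none
otherwise. These direct sums are precisely the matroids with one base, so
\begin{equation}
\label{key-identity}
\zeta_m=\sum_{i+j=m}\frac{u_1^i\,(u_0-u_1)^j}{i!\,j!}.
\end{equation}
Multiply out the right side. The string $1^m$ receives the coefficient
$$
\sum_{i+j=m}\frac{(-1)^j}{i!\,j!}=\frac{(1-1)^m}{m!}=0.
$$
The next string, $01^{m-1}$, arises only from the term $i=0$, with coefficient $(-1)^{m-1}/m!$.
This proves the lemma for $\alpha=(m)$.

Now multiply these expansions of $\zeta_{\alpha_1},\ldots,\zeta_{\alpha_k}$. Replacing one piece
of a concatenation by a later string of the same length makes the whole string later. So the
earliest term of the product is the product of the earliest terms, namely
$\pm u_{\tau(\alpha)}/\alpha!$.
\end{proof}

\subsection{The second triangular matrix}
Let $r_j(\sigma)$ be the number of zeroes among $\sigma_1,\ldots,\sigma_j$. A set
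$A\subseteq[n]$ is independent in $M(\sigma)$ if and only if
\begin{equation}
\label{independent-sets}
|A\cap[j]|\leq r_j(\sigma)\qquad\text{for } j=1,\ldots,n.
\end{equation}
This follows by induction: whichever way $n$ is adjoined, $A$ is independent exactly when
$A\setminus\{n\}$ is independent and $|A|$ is at most the new rank $r_n(\sigma)$.

\begin{lemma}
\label{second-lemma}
Let $\sigma,\tau\in\{0,1\}^n$. Then $u_\tau(M(\sigma))=0$ unless $\tau\leq\sigma$ in the
lexicographic order with $0<1$. Moreover, $u_\sigma(M(\sigma))=|\Aut M(\sigma)|$.
\end{lemma}

\begin{proof}
Suppose that the ordering $(e_1,\ldots,e_n)$ is counted by $u_\tau(M(\sigma))$. The rank can go
up only at the zeroes of $\tau$, so
\begin{equation}
\label{rank-bound}
\rank\{e_1,\ldots,e_j\}\leq r_j(\tau)\qquad\text{for all } j.
\end{equation}
On the other hand, every $j$-element set $\{a_1<\cdots<a_j\}$ has rank at least $r_j(\sigma)$:
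since $a_i\geq i$, its subset $\{a_i:i\leq j,\ \sigma_i=0\}$ satisfies \eqref{independent-sets}.
Thus $r_j(\sigma)\leq r_j(\tau)$ for all $j$, which forces $\tau\leq\sigma$ lexicographically.

Now let $\tau=\sigma$. If $A$ is independent, then by \eqref{rank-bound} the set
$\{i:e_i\in A\}$ satisfies \eqref{independent-sets}. So the permutation $e_i\mapsto i$ maps the
finite family of independent sets injectively into itself, and is therefore an automorphism.
Conversely, the ordering $(1,\ldots,n)$ is counted by $u_\sigma(M(\sigma))$, and hence so is its
image under any automorphism.
\end{proof}

\subsection{The determinant}

\begin{proof}[Proof of Theorem~\ref{main-theorem}(ii)]
For $\sigma\in\Sigma_n$ the matroid $M(\sigma)$ has no loops, by \eqref{independent-sets}.
So $u_\tau(M(\sigma))=0$ whenever $\tau$ begins with $1$, and
$$
c_\alpha(M(\sigma))=\sum_{\tau\in\Sigma_n}q_{\alpha,\tau}\;u_\tau(M(\sigma)).
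$$
This writes $C_n$ as a product of two square matrices. By Lemmas~\ref{first-lemma}
and~\ref{second-lemma}, each is triangular for its own order on $\Sigma_n$, and
\begin{equation}
\label{determinant}
\det C_n=\pm\frac{\prod_{\sigma\in\Sigma_n}|\Aut M(\sigma)|}{\prod_{\alpha}\alpha!}.
\end{equation}
The integer $\det C_n$ therefore divides the numerator, each factor of which divides $n!$ by
Lagrange's theorem. Hence $C_n$ is invertible over $R$.
\end{proof}

\begin{example}
Take $n=3$, list the compositions as $111,12,21,3$, and list the strings as $000,001,010,011$.
The factorization of $C_3$ reads
$$
\begin{bmatrix}6&6&6&6\\3&0&2&3\\3&3&2&0\\1&0&0&0\end{bmatrix}
=
\begin{bmatrix}1&0&0&0\\1/2&-1/2&1/2&0\\1/2&0&-1/2&0\\1/6&-1/6&-1/6&1/6\end{bmatrix}
\begin{bmatrix}6&6&6&6\\0&6&4&6\\0&0&2&6\\0&0&0&6\end{bmatrix}.
$$
The first factor becomes triangular when the two middle indices are exchanged, and
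$\det C_3=432/24=18$.
\end{example}

\begin{remark}
The hypothesis on $n!$ cannot be weakened, even if all matroids are allowed, because
$c_{(1,\ldots,1)}=u_0^n$ takes the value $n!$ on every matroid with $n$ elements.
\end{remark}

\section{Valuation property}
\label{valuation-section}

This section treats subdivisions of the base polytope $Q(M)\subset\RR^E$, the convex hull of the
indicator vectors of the bases of $M$. It does not depend on Section~\ref{surjectivity-section}.

Suppose that $Q(M)=Q(N_1)\cup\cdots\cup Q(N_t)$ for matroids $N_i$ on $E$, and that any two of
the pieces meet in a common face. For $\emptyset\neq J\subseteq[t]$, the intersection
$Q_J:=\bigcap_{i\in J}Q(N_i)$ is a face of each $Q(N_i)$ with $i\in J$. If it is nonempty, then
by Lemma~\ref{greedy} it is the base polytope of a matroid $N_J$, whose bases are the common
bases of these $N_i$.

\begin{theorem}[{\cite[Theorem 7.4]{BJR}}]
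\label{valuation-theorem}
In this situation,
$$
F(M)=\sum_{\substack{\emptyset\neq J\subseteq[t]\\ Q_J\neq\emptyset}}(-1)^{|J|-1}F(N_J).
$$
\end{theorem}

Our only tool is the Euler characteristic, for which we recall Hadwiger's classical argument
(see \cite[\S I.7]{Barvinok}). For a compact convex set $K$, write $1_K$ for its indicator
function, and let $\chi(K)$ be $1$ if $K$ is nonempty and $0$ otherwise.

\begin{lemma}
\label{Euler}
If finitely many compact convex sets $K_i\subset\RR^d$ satisfy $\sum_i a_i1_{K_i}=0$, then
$\sum_i a_i\chi(K_i)=0$.
\end{lemma}

\begin{proof}
Discard the empty sets and induct on $d$, the case $d=0$ being clear. Let $[\ell_i,h_i]$ be the
projection of $K_i$ to the last coordinate. For each real $s$, induction applied to the slices at
height $s$ gives $\sum_{i:\,\ell_i\leq s\leq h_i}a_i=0$. Subtracting the same equation for a
slightly larger $s$ leaves $\sum_{i:\,h_i=s}a_i=0$. Now sum over the distinct values $s$ of the $h_i$.
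\end{proof}

Given a linear functional $f$ and a nonempty polytope $P$, let $g_f(P)$ be $1$ if $f$ attains its
minimum on $P$ at a single point, and $0$ otherwise.

\begin{proposition}
\label{generic-valuation}
Let $V$ be the vertex set of a convex polytope. If finitely many nonempty polytopes $P_i$ with
vertices in $V$ satisfy $\sum_i a_i1_{P_i}=0$, then $\sum_i a_i\,g_f(P_i)=0$ for every $f$.
\end{proposition}

\begin{proof}
For $v\in V$ define polytopes $Y_v\subseteq X_v$ by
$$
\begin{aligned}
X_v&:=\conv\{w\in V: f(w)\leq f(v)\},\\
Y_v&:=\conv\{w\in V: f(w)\leq f(v),\ w\neq v\}.
\end{aligned}
$$
Let $P$ have its vertices in $V$. We claim that $v$ is the unique minimizer of $f$ on $P$ if and
only if $P$ meets $X_v$ but not $Y_v$. If $v$ is the unique minimizer, then $P\cap X_v=\{v\}$, and
$v\notin Y_v$ because $v$ is a vertex of $\conv V$. Conversely, if $P$ meets $X_v$, then every
minimizing vertex $w$ of $P$ has $f(w)\leq f(v)$. If $P$ also misses $Y_v$, this forces $w=v$.
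The claim gives
$$
g_f(P)=\sum_{v\in V}\bigl(\chi(P\cap X_v)-\chi(P\cap Y_v)\bigr).
$$
To finish, multiply the given relation by $1_{X_v}$, and separately by $1_{Y_v}$, and apply
Lemma~\ref{Euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuation-theorem}]
Inclusion-exclusion gives $1_{Q(M)}=\sum_{J\neq\emptyset}(-1)^{|J|-1}1_{Q_J}$. Apply
Proposition~\ref{generic-valuation} with $V=\{0,1\}^E$ to each $f:E\to\{1,2,\ldots\}$,
multiply by $\prod_e x_{f(e)}$, and sum over $f$.
\end{proof}

\begin{remark}
The same proof works for any subdivision of a polytope $Q$ that has no new vertices, with $V$ the
vertex set of $Q$. It thus includes the extension to generalized permutohedra in
\cite[Theorem 9.2(vi)]{BJR}. If genericity is defined by maxima, replace $f$ by $-f$.
\end{remark}

\section{Comparison to earlier proofs}
\label{comparison-section}

Section~\ref{Hopf-section} is not new. Formula \eqref{expansion} is
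\cite[Proposition 3.3]{BJR}, and it is noted there that it yields the Hopf property through the
theory of Aguiar, Bergeron and Sottile \cite{ABS}.

The original proof of Theorem~\ref{main-theorem}(ii) begins by expanding $F(M)$ in the
$P$-partition enumerators of posets attached to the bases of $M$. It identifies these posets for
$M(\sigma)$, and then shows that their enumerators form a basis of $\Qsym$. That last step uses the
antipode, a second new basis, a rule for multiplying that basis by $x_1+x_2+\cdots$, and a
simultaneous induction on three assertions. Luoto \cite[\S7.4]{Luoto} shortened the last step
using a basis of his own; his route still needs the $P$-partition expansion, the analysis of the
posets, and the proof that his family is a basis. More recently, Penaguiao and Rehberg \cite{PR}
proved an analogue in noncommuting variables, in characteristic zero, from the same posets,
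reciprocity for order polynomials, and a linear independence theorem of Hampe.

Section~\ref{surjectivity-section} uses no posets, no reciprocity, and no auxiliary basis of
$\Qsym$. In exchange, it does not produce the integral bases of \cite{BJR} and \cite{Luoto}, which
have their own interest. Two of its ingredients come from earlier work.
\begin{enumerate}
\item[$\bullet$] Crapo and Schmitt \cite{CrapoSchmitt} proved that the loop and the isthmus
generate a free subalgebra of the dual of $\Mat$, by evaluating words in them on the $M(\sigma)$.
Lemma~\ref{second-lemma} is a variant of their triangularity argument.
\item[$\bullet$] Counting orderings by their rank sequences defines Derksen's $\mathcal G$-invariant,
and he showed that $\mathcal G$ specializes to $F$ \cite[\S7]{Derksen}. Identity
\eqref{key-identity} is a form of that specialization. Similar products of exponentials of the loop
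and the isthmus are used for the Tutte polynomial in \cite{DHKT}.
\end{enumerate}
What we add is the use of $u_0$ in place of the isthmus. After this substitution the first term of
\eqref{key-identity} cancels, the $c_\alpha$ acquire distinct leading strings, and $C_n$ factors.
The value of the determinant \eqref{determinant} can also be extracted from the original proof,
and it agrees with the product of the diagonal entries in \cite[Proposition 10.6]{BJR}.

Theorem~\ref{valuation-theorem} was first proved with tangent cones and a polarity theorem of
Lawrence. It also follows from the valuation property of $\mathcal G$ \cite{Derksen}. The idea of
building valuations by asking whether $Q(M)$ meets a fixed convex set is due to Ardila, Fink and
Rinc\'on \cite[\S4]{AFR}. Ardila and Sanchez \cite[\S8.5]{ArdilaSanchez} use it to detect matroids
with one base, and then pass to $F$ by their general theorem on valuations and Hopf monoids.
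The sets $X_v$ and $Y_v$ handle each weight function directly, so that theorem is not needed.

\end{document}
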